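\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cR}{{\mathcal R}}

\title{The full range of mixed-norm estimates for generic bilinear Radon-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gressman proved that, in a model family of averages over $n$-dimensional submanifolds of $\R^{2n}$, almost every operator satisfies the best possible $L^p \to L^q$ estimates, apart from one endpoint. We show that the same operators satisfy every mixed-norm estimate $L^p(L^r) \to L^q(L^s)$ that any member of the family can satisfy, with all endpoints, and that Gressman's sublevel condition is necessary and sufficient for this. We also find the exact generic range in every codimension $m \leq n$. The main tool is a scale-invariant Sobolev inequality for non-elliptic homogeneous polynomials.
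\end{abstract}

\section{Main Results}

It was discovered in \cite{g2013} that a Radon-like operator can have optimal $L^p$-improving properties even in dimensions where the rotational curvature of Phong and Stein \cite{ps} is forced to vanish. We show here that this persists throughout the scale of mixed-norm spaces, up to its Kakeya-type boundary, and that the endpoint missing from \cite{g2013} lies in the interior of a two-parameter family of stronger scale-invariant inequalities.

Let $1 \leq m \leq n$, let $Q : \R^n \times \R^n \to \R^m$ be bilinear, and put
\[ T_Q f(x,x') := \int_{[-1,1]^n} f(x+t, x'+Q(x,t)) \, dt, \qquad (x,x') \in \R^n \times \R^m. \]
The operators of \cite{g2013} are those with $m=n$. The space $L^p(L^r)$ has the norm $\|f\|_{p,r}$ obtained by taking the $L^r$ norm in $x'$ and then the $L^p$ norm in $x$. The \emph{type set} of $Q$ consists of the points $(\frac1p,\frac1r,\frac1q,\frac1s) \in [0,1]^4$ for which $T_Q$ maps $L^p(L^r)$ to $L^q(L^s)$. Let $\cR$ be the set of points satisfying
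\begin{equation} 0 \leq \kappa \leq \frac1q \leq \frac1p \leq 1-\kappa, \qquad \text{where } \kappa := \frac mn \Big( \frac1r - \frac1s \Big), \label{range} \end{equation}
subject to the following restrictions when $r<s$:
\begin{itemize}
\item if $m=n$, then $r>1$ and $s<\infty$;
\item if $m<n$, then $\kappa < \frac1q$ when $r=1$, and $\frac1p<1-\kappa$ when $s=\infty$.
\end{itemize}

\begin{theorem} \label{main}
Let $Q$ be bilinear, and let $e_1,\ldots,e_n \in \R^m$ be vectors any $m$ of which are independent. For $u \in \R^n$, set
\[ Q_u(x,y) := Q(x,y) + \sum_{i=1}^n u_i x_i y_i e_i. \]
For every $u$ outside a proper algebraic subset of $\R^n$, the type set of $Q_u$ is exactly $\cR$. The type set of every bilinear map is contained in $\cR$.
\end{theorem}

If $m=n$, $r=p$ and $s=q$, then \eqref{range} is the closed triangle with vertices $(0,0)$, $(1,1)$ and $(\frac23,\frac13)$. The strongest estimates in the theorem for $m=n$ are
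\begin{equation} T_{Q_u} : L^2(L^r) \to L^2(L^s), \qquad \frac1r-\frac1s=\frac12, \quad 1<r<2. \label{best} \end{equation}
All the others, including $L^{3/2} \to L^3$, follow from these and trivial bounds. For symmetric $Q$, a shear preserving all mixed norms turns $T_Q$ into convolution with a measure on a quadratic submanifold, so the theorem covers such convolutions too.

The unmixed problem is now well understood. D.~Oberlin \cite{oberlin} gave quadratic examples in low codimension with nearly optimal estimates. Gressman \cite{g2023,g2024} then proved that the optimal unmixed estimate, endpoint included, holds exactly when $Q$ is semistable for $SL_n \times SL_n \times SL_m$. So the unmixed part of Theorem \ref{main} is known, although our proof of it is different. Those results do not yield \eqref{best}, and we will see that semistability does not imply it. Mixed-norm estimates for the Radon transform go back to Oberlin and Stein \cite{os}, whose use of Plancherel's theorem and Sobolev embedding we follow. For restricted families of lines and $2$-planes, see Christ and Erdo\u{g}an \cite{ce} and Dendrinos, Mustata and Vitturi \cite{dmv}.

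We next give a criterion for an individual $Q$. For $\zeta \in \R^m$, define the matrix $M_\zeta$ by $\zeta \cdot Q(x,y) = x^T M_\zeta y$, and let $P_Q(\zeta) := \det M_\zeta$. Nonvanishing rotational curvature means that $P_Q$ has no zero on the unit sphere. We ask only that $P = P_Q$ satisfy
\begin{equation} \int_{\Sp^{m-1}} |P|^{-\theta} < \infty \quad \text{for all } \theta \in (0,1). \label{hyp} \end{equation}
For $m=n$, the condition used in \cite{g2013} involves a different determinant:
\begin{equation} \big|\{ t \in [-1,1]^n : |\det Q(\cdot,t)| \leq \epsilon \}\big| \leq C_\theta \epsilon^\theta \quad \text{for all } \theta \in (0,1), \ \epsilon>0. \label{sub} \end{equation}

\begin{theorem} \label{crit}
If $P_Q$ satisfies \eqref{hyp}, then the type set of $Q$ is $\cR$. When $m=n$, the following are equivalent: the type set is $\cR$; the type set is dense in $\cR$; $P_Q$ satisfies \eqref{hyp}; $Q$ satisfies \eqref{sub}.
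\end{theorem}

For example, the cross product on $\R^3$ is semistable but has $P_Q \equiv 0$. Its operator maps $L^{3/2}$ to $L^3$, yet its type set omits a relatively open part of $\cR$.

The line of exponents considered by Oberlin and Stein survives in a variable-coefficient setting like that of \cite[Theorem 2]{g2013}.

\begin{theorem} \label{var}
Let $L(x)$ be an $m \times n$ matrix of polynomials on $\R^n$, let $X \subset \R^n$ be semialgebraic, and put $P_x(\zeta) := \det \partial_x (L(x)^T \zeta)$. Suppose that $P_x$ satisfies \eqref{hyp} with bounds uniform in $x \in X$. Then
\[ Tf(x,x') := \chi_X(x) \int_{[-1,1]^n} f(x+t,x'+L(x)t) \, dt \]
maps $L^{q'}(\R^{n+m})$ to $L^q(L^s)$ whenever $\frac1s = 1-\frac{n+m}{mq} > 0$.
\end{theorem}

Theorems \ref{main}--\ref{var} are proved in the next section. They depend on the mapping properties of the Fourier multipliers $|P|^{-a}$. When $\{|P| \leq 1\}$ has finite measure, these are classical results of Paley and H\"ormander \cite{hormander}. In the principal case $m=n \geq 2$, however, that measure is infinite whenever $P$ changes sign, hence for every $Q$ if $n$ is odd. We replace the measure by an iterated weak-type size. Iterated rearrangements and Fourier inequalities for them have been studied before (see Blozinski \cite{bloz} and Nursultanov \cite{nurs}). The point here is that this size, unlike volume, depends semialgebraically on parameters, and so cannot diverge logarithmically.

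The converse in Theorem \ref{crit} comes from an exact computation at the Kakeya endpoint, which also shows where rotational curvature still matters. Let $m=n$, $B := [-\frac12,\frac12]^n$ and $0<\delta<\frac12$, and define
\[ {\mathcal K}_\delta f(x) := \sup_{z \in \R^n} \delta^{-n} \int_B \int_{|w| \leq \delta} |f(y,z+w+Q(x,y))| \, dw \, dy, \qquad x \in B. \]
Throughout the paper, implicit constants may depend on $Q$ and on the exponents.

\begin{theorem} \label{kak}
Let $m=n$. For every $Q$,
\[ \|{\mathcal K}_\delta\|_{L^2 \to L^2(B)}^2 \approx I(\delta) := \int_{\R^n} \det (\delta^2 + M_\zeta^T M_\zeta)^{-1/2} e^{-\pi |\zeta|^2} d\zeta. \]
Each of \eqref{hyp} and \eqref{sub} is equivalent to $I(\delta) \lesssim_\epsilon \delta^{-\epsilon}$ for all $\epsilon>0$.
\end{theorem}
\begin{proof}
Integrating in $x$ and then in $y$ shows that
\[ I(\delta) = \delta^{-n} \iiint e^{2\pi i \zeta \cdot Q(x,y)/\delta} e^{-\pi(|x|^2+|y|^2+|\zeta|^2)} dx \, dy \, d\zeta. \]
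Integrating instead in $\zeta$ and then in $x$, and writing $N_y := Q(\cdot,y)$, gives
\begin{equation} \begin{split} I(\delta) &= \delta^{-n} \iint e^{-\pi(|x|^2+|y|^2+|Q(x,y)|^2/\delta^2)} dx \, dy \\ &= \int \det(\delta^2+N_y^T N_y)^{-1/2} e^{-\pi|y|^2} dy. \end{split} \label{gauss} \end{equation}
Let $V(\delta) := |\{(x,y) \in [-1,1]^{2n} : |Q(x,y)| \leq \delta\}|$. By scaling, $V(4\delta) \leq 4^n V(\delta)$, and for $\lambda \geq 1$ the set where $|x|$, $|y|$ and $|Q(x,y)|/\delta$ are all at most $\lambda$ has measure at most $\lambda^{2n} V(\delta)$. Hence $I(\delta) \approx \delta^{-n} V(\delta)$.

We now follow C\'ordoba \cite{cordoba}. After linearizing by a choice $z=z(x)$, the adjoint of ${\mathcal K}_\delta$ sends $g \geq 0$ to $\delta^{-n} G$, where
\[ G(y,w) := \chi_B(y) \int_B g(x) \chi_{\{|w-z(x)-Q(x,y)| \leq \delta\}} \, dx. \]
Expanding the square gives
\[ \|G\|_2^2 \lesssim \delta^n \iint_{B \times B} g(x) g(\tilde x) \big|\{ y \in B : |z(x)-z(\tilde x)+Q(x-\tilde x,y)| \leq 2\delta\}\big| \, dx \, d\tilde x. \]
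The difference of two points of the inner set lies in $\{y \in [-1,1]^n : |Q(x-\tilde x,y)| \leq 4\delta\}$. So Schur's test gives $\|G\|_2^2 \lesssim \delta^n V(4\delta) \|g\|_2^2$. Conversely, the function $G_0$ obtained from $g=1$ and $z=0$ satisfies
\begin{equation} \|G_0\|_2^2 \gtrsim \delta^n \big|\{(x,\tilde x,y) \in B^3 : |Q(x-\tilde x,y)| \leq \delta\}\big| \gtrsim \delta^n V(\delta) \approx \delta^{2n} I(\delta). \label{bush} \end{equation}
This proves the first assertion.

In terms of singular values one sees that
\begin{equation} |P_Q(\zeta)|^\theta \delta^{n(1-\theta)} \leq \det(\delta^2+M_\zeta^T M_\zeta)^{1/2} \leq |P_Q(\zeta)| + C\delta(\delta+|\zeta|)^{n-1}. \label{sv} \end{equation}
By the left inequality, \eqref{hyp} implies $I(\delta) \lesssim_\epsilon \delta^{-\epsilon}$. The right inequality gives $|\{|\zeta| \leq 2 : |P_Q(\zeta)| \leq \delta\}| \lesssim \delta I(\delta)$, which proves the converse. By \eqref{gauss}, the same argument applies to $\det N_y$, and this handles \eqref{sub}.
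\end{proof}

Nonvanishing rotational curvature gives $I(\delta) \approx \log(1/\delta)$. If $n \geq 2$ and $P_Q$ changes sign, then $\{|P_Q| \leq \epsilon\}$ has spherical measure $\gtrsim \epsilon$ for small $\epsilon$, and \eqref{sv} gives $I(\delta) \gtrsim \log^2(1/\delta)$. Under \eqref{hyp}, these two situations have the same type set, though their maximal functions have different logarithmic growth.

We do not determine the type set when \eqref{hyp} fails, nor do we claim that \eqref{hyp} is necessary when $m<n$. A description for every $Q$ would have to decide the Kakeya maximal conjecture in all dimensions, since $Q(x,y)=y_1 x$ gives the X-ray transform of $\R^{n+1}$.

\section{Proofs of Theorems \ref{main}, \ref{crit} and \ref{var}}

We begin with the substitute for volume. Let $K \subset \R^m$ be a bounded Borel set and $t \in (0,\infty)^m$. Put $K^0(t) := K$, and for $i=1,\ldots,m$ put
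\[ K^i(t) := \big\{ (\zeta_{i+1},\ldots,\zeta_m) : |\{\zeta_i \in \R : (\zeta_i,\ldots,\zeta_m) \in K^{i-1}(t)\}| \geq t_i \big\}. \]
This Borel set depends only on $t_1,\ldots,t_i$, and $K^m(t)$ is a point or empty. Define
\[ W(K) := \sup \{ t_1 \cdots t_m : K^m(t) \neq \emptyset \}, \]
with $\sup \emptyset = 0$. Then $W$ is monotone, $W(\lambda K)=\lambda^m W(K)$ for $\lambda>0$, and $W(K) \leq |K|$ by Fubini's theorem.

For $k \in \Z^m$, write $\sigma(k) := \sum k_i$ and $|k| := \sum |k_i|$. A \emph{$k$-tower} is a set of the form $\{\zeta : (\zeta_i,\ldots,\zeta_m) \in A_i \text{ for all } i\}$, where each $A_i$ is a Borel set whose sections in the variable $\zeta_i$ have length at most $2^{k_i+1}$. Integrating in $\zeta_1,\zeta_2,\ldots$ in turn shows that a $k$-tower $E$ and a $k'$-tower $E'$ satisfy, for all $\xi \in \R^m$,
\begin{equation} \begin{split} |E| &\leq 2^{m+\sigma(k)}, \\ |E \cap (\xi-E')| &\leq \prod_i 2^{\min(k_i,k_i')+1} = 2^{m+(\sigma(k)+\sigma(k')-|k-k'|)/2}. \end{split} \label{meet} \end{equation}

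\begin{lemma} \label{tower}
Up to a null set, $K$ is a disjoint union of $k$-towers $K_k$, one for each $k$ with $2^{\sigma(k)} \leq W(K)$. If $K \subset [-2,2]^m$, then $|K| \leq C_\theta W(K)^\theta$ for every $\theta \in (0,1)$.
\end{lemma}
\begin{proof}
Given $k$, let $t_i = 2^{k_i}$. Let $A_i$ be the union of those $\zeta_i$-sections of $K^{i-1}(t)$ whose length lies in $[2^{k_i},2^{k_i+1})$, and let $K_k$ be the resulting tower. The sections of length zero in a Borel set form a null set. So for almost every $\zeta \in K$, the conditions $(\zeta_i,\ldots,\zeta_m) \in A_i$ successively determine unique integers $k_1,\ldots,k_m$. If $K_k$ is nonempty, so is $K^m(t)$, and thus $2^{\sigma(k)} \leq W(K)$.

If $K \subset [-2,2]^m$, only indices with all $k_i \leq 2$ contribute. Hence $|K| \leq 2^m W(K)^\theta \sum_{k_i \leq 2} 2^{(1-\theta)\sigma(k)}$, and the sum converges.
\end{proof}

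We need two consequences of standard semialgebraic geometry \cite[Chapter 2]{bcr}. First, by cylindrical decomposition, the length of a bounded one-dimensional section of a semialgebraic set is a semialgebraic function of the remaining variables. Applying this $m$ times and then using the Tarski--Seidenberg theorem, we see that $W(K_\lambda)$ is semialgebraic in $\lambda$ for any semialgebraic family of bounded sets $K_\lambda$. Second, a semialgebraic function of $R$ is either eventually zero or asymptotic to some $cR^a$, $c \neq 0$, as $R \to \infty$.

\begin{lemma} \label{alg}
The forms $P$ of degree $n$ on $\R^m$ satisfying \eqref{hyp} make up a semialgebraic set. Each of them has
\begin{equation} \sup_{R>0} W\big( \{|\zeta| \leq R : |P(\zeta)| \leq 1\} \big) < \infty. \label{wfin} \end{equation}
This bound is uniform over any semialgebraic family on which \eqref{hyp} holds uniformly.
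\end{lemma}
\begin{proof}
Let $K_\epsilon := \{1 \leq |\zeta| \leq 2 : |P(\zeta)| \leq \epsilon\}$ for $0<\epsilon \leq 1$. Condition \eqref{hyp} says that $|K_\epsilon| \lesssim_\theta \epsilon^\theta$ for all $\theta<1$. By Lemma \ref{tower}, this is equivalent to the same bounds for $W(K_\epsilon)$. Since $W(K_\epsilon)$ is semialgebraic in $\epsilon$, those bounds are equivalent to the existence of a $C$ with $W(K_\epsilon) \leq C\epsilon$ for all $\epsilon$. This is a semialgebraic condition on $P$.

For $0<\theta<m/n$, the set in \eqref{wfin} has measure at most $\int_{|\zeta| \leq R} |P|^{-\theta} \lesssim R^{m-n\theta}$. Its size $W$ is therefore a nondecreasing semialgebraic function of $R$ which is $O(R^\epsilon)$ for every $\epsilon>0$. Such a function is bounded. For a family, apply the same reasoning to the supremum of $W$ over the family.
\end{proof}

The next lemma is the promised Sobolev inequality.

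\begin{lemma} \label{sob}
Let $P$ be a form of degree $n$ on $\R^m$ satisfying \eqref{wfin}. Let $2<s<\infty$, $2 \leq v \leq s$ and $\gamma := 1-\frac1v-\frac1s$. Then, whenever $\widehat h \in L^1 \cap L^\infty$,
\[ \|h\|_s \leq C \big\| |P|^{m\gamma/n} \, \widehat h \big\|_v, \]
where $C$ depends on $P$ only through a bound for \eqref{wfin}.
\end{lemma}
\begin{proof}
By Fatou's lemma we may assume that $\widehat h$ is supported in a ball $|\zeta| \leq R$. Since $P \not\equiv 0$, this ball is covered up to a null set by the disjoint sets
\[ K^{(j)} := \{|\zeta| \leq R : 2^{j-1} < |P(\zeta)|^{m/n} \leq 2^j\}, \qquad j \in \Z. \]
By \eqref{wfin} and homogeneity, $W(K^{(j)}) \leq 2^{j+j_0}$ for an integer $j_0$ independent of $j$ and $R$. Lemma \ref{tower} splits $K^{(j)}$ into towers $K^{(j)}_k$ with $l := j+j_0-\sigma(k) \geq 0$. Fix $l$, so that $k$ determines $j$. Let $\widehat{h_k}$ be the restriction of $\widehat h$ to $K^{(j)}_k$, and put $a_k := 2^{\sigma(k)(1/2-1/s)} \|h_k\|_2$. We claim that for some $\eta=\eta(s)>0$,
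\begin{equation} \|h_k h_{k'}\|_{s/2} \lesssim 2^{-\eta|k-k'|} a_k a_{k'}. \label{orth} \end{equation}
For $s=2$ and $s=\infty$, this holds with $\eta=0$ by Cauchy--Schwarz and the first bound in \eqref{meet}. For $s=4$, let $E$ and $E'$ be the two towers. Cauchy--Schwarz gives
\[ |\widehat{h_k} * \widehat{h_{k'}}(\xi)|^2 \leq |E \cap (\xi-E')| \, \big( |\widehat{h_k}|^2 * |\widehat{h_{k'}}|^2 \big)(\xi), \]
so Plancherel and \eqref{meet} give \eqref{orth} with $\eta=\frac14$. H\"older's inequality supplies the intermediate values of $s$.

Take an integer $N \geq s$. Then
\[ \Big\| \sum_k |h_k| \Big\|_s^s \leq \sum_{k^1,\ldots,k^N} \int \prod_{i=1}^N |h_{k^i}|^{s/N}. \]
Let $D$ be the diameter of $\{k^1,\ldots,k^N\}$. Apply H\"older's inequality, keeping together two factors whose indices are at distance $D$. By \eqref{orth} and its diagonal case $\|h_k\|_s \lesssim a_k$, the integral is
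\[ \lesssim 2^{-\eta s D/N} \prod_i a_{k^i}^{s/N} \leq 2^{-\eta sD/N} \sum_i a_{k^i}^s. \]
With one index fixed, the number of tuples of diameter $D$ grows polynomially in $D$. Hence $\|\sum_k |h_k|\|_s \lesssim \|a\|_{\ell^s} \leq \|a\|_{\ell^v}$. By H\"older's inequality on the tower,
\[ a_k \lesssim 2^{\sigma(k)\gamma} \|\widehat{h_k}\|_v \lesssim 2^{-l\gamma} \big\| |P|^{m\gamma/n} \, \widehat{h_k} \big\|_v. \]
The towers are disjoint and $\gamma>0$, so summing over $l \geq 0$ finishes the proof.
\end{proof}

Taking $v=2$ and dualizing, we find that \eqref{hyp} implies
\begin{equation} \big\| |P|^{-\frac mn (\frac1r-\frac12)} \, \widehat h \big\|_2 \lesssim \|h\|_r, \qquad 1<r \leq 2. \label{paley} \end{equation}

\medskip
We now turn to $T_Q$. Define
\[ Sf(x,z) := \int_{\R^n} f(y,z+Q(x,y)) \, dy, \]
and let $S_0$ be the same operator with both $x$ and $y$ restricted to $B$. Notice that $T_Q f(x,z+Q(x,x))$ is the same integral, taken over $y \in x+[-1,1]^n$. Translating $x$ or $y$ changes $Q(x,y)$ by a function of $x$ plus a function of $y$, and the corresponding shears preserve mixed norms. So the norm of $S_0$ does not depend on the positions of its two cubes, and by subdivision its finiteness does not depend on their sizes.

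If $T_Q$ is bounded, then so is $S_0$. Testing on sums of widely separated copies of one function, translated in $x$ (with the shear) or in $x'$, also forces $p \leq q$ and $r \leq s$. Conversely, if $p \leq q$ and $S_0$ is bounded, then summing over unit cubes shows that $T_Q$ is bounded. Thus it is enough to study $S_0$. Its adjoint has the same form, with $-Q(y,x)$ in place of $Q(x,y)$. Both \eqref{hyp} and $\cR$ are invariant under this duality.

\medskip
\noindent \emph{Every type set lies in $\cR$.} Let $f$ be the indicator of $\{|y| \leq \beta, \ |w| \leq C\alpha\beta\}$, with $\alpha$ and $\beta$ small. Then $S_0 f \gtrsim \beta^n$ on $\{|x| \leq \alpha, \ |z| \leq \alpha\beta\}$. Boundedness requires $\alpha^{1/q-\kappa} \beta^{1-1/p-\kappa} \lesssim 1$, which completes the proof of \eqref{range}.

For the remaining restrictions, by duality it suffices to consider $r<s=\infty$. Suppose that $\frac1p=1-\kappa$, so that $p>1$. The function
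\[ f := \sum_{j=1}^N 2^{jn} \chi_{\{2^{-j-1}<|y| \leq 2^{-j}, \ |w| \leq C2^{-j}\}} \]
has $\|f\|_{p,r} \approx N^{1/p}$, while $S_0 f \gtrsim N$ for $x \in B$ and $|z| \leq 2^{-N}$. So $S_0$ is unbounded.

When $m=n$, a Besicovitch construction in the style of Sawyer \cite{sawyer} excludes $r<s=\infty$ altogether. Replace $B$ by $[0,1)^n$ and expand $x=\sum_{j \geq 1} A^{-j} d_j$ in a large base $A$, with $d_j \in \{0,\ldots,A-1\}^n$. Let $y^1,\ldots,y^N$ be $A^{-1}$-dense in the cube, and set $z(x) := -\sum_{j \leq N} A^{-j} Q(d_j,y^j)$. If $|y-y^k| \leq A^{-1}$, then
\[ z(x)+Q(x,y) = \sum_{j<k} A^{-j} Q(d_j,y-y^j) + O(A^{-k}), \]
and the sum takes at most $A^{n(k-1)}$ values as $x$ varies. Let $f$ be the indicator of the set of $(y,w)$, with $y$ in the cube, such that $|w-z(x)-Q(x,y)|<A^{-N}$ for some $x$ in the cube. Then $\|f\|_{p,r} \lesssim A^{-n/r}$, whereas $S_0 f(x,z)=1$ whenever $|z-z(x)|<A^{-N}$. Again $S_0$ is unbounded.

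We note in passing why $m \leq n$ is assumed. If $m>n$, testing on the set where $\operatorname{dist}(w,Q(B,y)) \leq \delta$ gives the further constraint $m/s \geq (m-n)/r$ for every $Q$.

\medskip
\noindent \emph{Condition \eqref{hyp} gives all of $\cR$.} Write $P=P_Q$. By Minkowski's inequality,
\begin{equation} S : L^1(L^r) \to L^\infty(L^r), \qquad 1 \leq r \leq \infty. \label{triv} \end{equation}
By H\"older's inequality on $B$, a bound for $S_0$ persists when $p$ is increased or $q$ is decreased. This settles the case $r=s$, so assume that $r<s$.

Let hats denote the Fourier transform in the last $m$ variables. For test functions,
\[ \widehat{Sf}(x,\zeta) = \int e^{2\pi i x^T M_\zeta y} \widehat f(y,\zeta) \, dy. \]
The Hausdorff--Young inequality in $y$ therefore gives, for $2 \leq b \leq \infty$,
\begin{equation} |\langle Sf,g \rangle| \leq \int |P(\zeta)|^{-1/b} \, \|\widehat f(\cdot,\zeta)\|_{b'} \|\widehat g(\cdot,\zeta)\|_{b'} \, d\zeta. \label{hy} \end{equation}
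Suppose first that $1<r \leq 2 \leq s<\infty$ and $\kappa \leq \frac12$, and take $\frac1b=\kappa$. Split
\[ \kappa = \frac mn \Big(\frac1r-\frac12\Big) + \frac mn \Big(\frac1{s'}-\frac12\Big) \]
and apply Cauchy--Schwarz in $\zeta$. Since $b' \leq 2$, Minkowski's inequality and \eqref{paley} give
\[ \big\| |P|^{-\frac mn(\frac1r-\frac12)} \widehat f \, \big\|_{L^2_\zeta(L^{b'}_y)} \leq \big\| |P|^{-\frac mn(\frac1r-\frac12)} \widehat f \, \big\|_{L^{b'}_y(L^2_\zeta)} \lesssim \|f\|_{b',r}, \]
and likewise for $g$, with $s'$ in place of $r$. Hence
\begin{equation} S : L^{1/(1-\kappa)}(L^r) \to L^{1/\kappa}(L^s). \label{critical} \end{equation}

If $1<r<s<2$, then $(\frac1r,\frac1s)$ lies on a segment from $(1,1)$ to a point $(\frac1{r_0},\frac12)$ with $1<r_0<2$, where \eqref{critical} has just been proved. Since $\kappa$ is affine in $(\frac1r,\frac1s)$, interpolation \cite{bp} with \eqref{triv} gives \eqref{critical} in this case too. The case $2<r<s<\infty$ is dual. As \eqref{range} forces $\kappa \leq \frac12$, we have now covered all of $\cR$ if $m=n$, and all points with $1<r<s<\infty$ if $m<n$.

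By duality, it remains to treat $m<n$ and $r<s=\infty$. Here $\kappa=\frac m{nr} \leq \frac1q \leq \frac1p<1-\kappa$, so
\begin{equation} \kappa < \min \Big( \frac12, \frac1r, \frac1{p'} \Big). \label{room} \end{equation}
Let $\Delta_j$, $j \geq 0$, be a smooth inhomogeneous Littlewood--Paley decomposition in the last $m$ variables. We claim that
\begin{equation} \|S_0 \Delta_j f\|_{b,\infty} \lesssim 2^{j(m/r-n/b)} \|f\|_{b',r}, \qquad \max(2,r)<b<\infty. \label{piece} \end{equation}
For $j=0$, this follows from \eqref{triv} and Bernstein's inequality. For $j \geq 1$ and $r \leq 2$, apply H\"older's inequality in \eqref{hy}, using
\[ \|\widehat g(\cdot,\zeta)\|_{b'} \leq \|g\|_{b',1}, \qquad \|\widehat f\|_{L^{r'}_\zeta(L^{b'}_y)} \leq \|f\|_{b',r}, \]
\[ \big\| |P|^{-1/b} \big\|_{L^r(|\zeta| \approx 2^j)} \lesssim 2^{j(m/r-n/b)}. \]
The second bound is Minkowski and Hausdorff--Young, and the third is \eqref{hyp}. For $r>2$, interpolate the case $r=2$ with the uniform bound $L^1(L^\infty) \to L^\infty(L^\infty)$.

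By \eqref{room}, the estimate \eqref{piece} holds for all $\frac1b$ near $\kappa$, with $\|f\|_{p,r}$ on the right. If $\kappa<\frac1q$, take $\frac1b$ slightly larger than $\kappa$ and sum in $j$.

If $\kappa=\frac1q$, then $r>1$ by the definition of $\cR$, and we use Bourgain's summation argument \cite{bourgain}. Put $Uf(x) := \|S_0 f(x,\cdot)\|_\infty$ and normalize $\|f\|_{p,r}=1$. Given $\lambda \geq 1$, choose $J \geq 0$ with $2^{Jn/q} \approx \lambda$. Apply \eqref{piece} with $b$ slightly above $q$ for $j \leq J$, and slightly below $q$ for $j>J$. Chebyshev's inequality gives $|\{Uf>\lambda\}| \lesssim \lambda^{-q}$, and this bound is trivial for $\lambda<1$.

Since \eqref{room} is an open condition, the sublinear operator $U$ thus maps $L^p(L^{r_i})$ to weak $L^{nr_i/m}$ for some $r_0<r<r_1$. By real interpolation \cite{bl}, it maps $(L^p(L^{r_0}),L^p(L^{r_1}))_{\theta,q}$ to $L^q$, where $\frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}$. Finally,
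\[ L^p(L^r) \subset L^p\big( (L^{r_0},L^{r_1})_{\theta,q} \big) \subset \big( L^p(L^{r_0}),L^p(L^{r_1}) \big)_{\theta,q}. \]
The first inclusion holds because $r \leq q$. The second follows from $p \leq q$ and Minkowski's inequality, since the $K$-functional of $f$ is comparable to the $L^p_y$ norm of the $K$-functionals of $f(y,\cdot)$. This proves the first assertion of Theorem \ref{crit}.

\medskip
\noindent \emph{The converse for $m=n$.} Suppose that the type set is dense in $\cR$. It then contains points arbitrarily near $(\frac12,\frac12,\frac12,0)$. The function $G_0$ in \eqref{bush} is $S_0^* \chi_{B \times \{|z| \leq \delta\}}$. It is at most $1$ and is supported in a fixed compact set. So for any $\eta \in (0,1)$ and any point of the type set with $p',r' \geq 2-\eta$,
\[ \delta^{2n} I(\delta) \lesssim \|G_0\|_{2-\eta}^{2-\eta} \lesssim \|G_0\|_{p',r'}^{2-\eta} \lesssim \delta^{n(2-\eta)/s'}. \]
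Taking $\eta$ and $\frac1s$ small gives $I(\delta) \lesssim_\epsilon \delta^{-\epsilon}$ for every $\epsilon>0$. Together with Theorem \ref{kak}, this completes the proof of Theorem \ref{crit}.

\medskip
\noindent \emph{Proof of Theorem \ref{var}.} Let $R_L f(x,z) := \int f(y,z+L(x)y) \, dy$. For $f \geq 0$ we have $Tf(x,x') \leq R_L f(x,x'-L(x)x)$. For test functions, $\widehat{R_L f}(x,\zeta) = {\mathcal F}f(-L(x)^T\zeta,\zeta)$, where $\mathcal F$ is the full Fourier transform.

Suppose that $\frac{n+m}m<q \leq \frac{n+2m}m$, so that $2<q \leq s<\infty$. Lemmas \ref{alg} and \ref{sob} apply uniformly in $x \in X$, with $v=q$ and $m\gamma/n=1/q$. Hence
\[ \int_X \|R_L f(x,\cdot)\|_s^q \, dx \lesssim \iint |{\mathcal F}f(-L(x)^T\zeta,\zeta)|^q \, |P_x(\zeta)| \, dx \, d\zeta \lesssim \|{\mathcal F}f\|_q^q \leq \|f\|_{q'}^q. \]
The middle step is the change of variables $x \mapsto -L(x)^T\zeta$, whose nondegenerate multiplicity is bounded by B\'ezout's theorem. Larger $q$ follow by interpolation with the trivial bound $L^1 \to L^\infty(L^1)$.

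\medskip
\noindent \emph{Proof of Theorem \ref{main}.} We use the averaging argument of \cite{g2013}. The polynomial
\[ P_{Q_u}(\zeta) = \det\big( M_\zeta + \operatorname{diag}(u_i \, e_i \cdot \zeta) \big) \]
is affine in each $u_i$, and the coefficient of $u_1 \cdots u_n$ is $\prod_i e_i \cdot \zeta$. Apply the inequality $\int_{-A}^A |a\tau+c|^{-\theta} d\tau \leq \int_{-A}^A |a\tau|^{-\theta} d\tau$ in each variable in turn, as in \cite[Lemma 2]{g2013}. For $\theta \in (0,1)$ this gives
\[ \int_{[-A,A]^n} |P_{Q_u}(\zeta)|^{-\theta} du \leq C_{A,\theta} \prod_{i=1}^n |e_i \cdot \zeta|^{-\theta}. \]
At any point of $\Sp^{m-1}$, at most $m-1$ of the forms $e_i \cdot \zeta$ vanish, and those that do are part of a local coordinate system. So the right side is integrable on the sphere. By Fubini's theorem, applied along sequences $\theta \to 1$ and $A \to \infty$, the form $P_{Q_u}$ satisfies \eqref{hyp} for almost every $u$. The exceptional set is semialgebraic by Lemma \ref{alg}, and a semialgebraic null set lies in a proper algebraic subset. Theorem \ref{crit} now gives Theorem \ref{main}. \qed

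\end{document}
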